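\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A perturbed relativistic Kepler problem via Schauder's theorem]
{Periodic solutions to a perturbed relativistic Kepler problem via Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34C25, 47H10, 70H12, 70H40}
\keywords{Relativistic Kepler problem, periodic solutions, invariant tori,
gradient-like systems, Schauder fixed point theorem}

\begin{abstract}
We study the equation
\[
\frac{\dd}{\dd t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)
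=-\alpha\,\frac{x}{|x|^3}+\varepsilon\,\nabla_xU(t,x),
\qquad x\in\R^2\setminus\{0\},
\]
with a potential $U$ that is $T$-periodic in $t$ and only of class $\mathcal C^1$
in $x$. Boscaggin, Dambrosio and Feltrin showed that, for small $\varepsilon$,
at least three $T$-periodic solutions branch off each unperturbed torus of
non-circular solutions with minimal period $T$. We give a short, self-contained
proof of their theorem in its full generality. It uses no action-angle
coordinates, Poincar\'e--Birkhoff theorem or Lusternik--Schnirelmann category.
The only topological tool is Schauder's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

In special relativity, a particle of mass $m>0$ subject to a Keplerian
attraction of strength $\alpha>0$ and to a weak periodic force obeys
\begin{equation}\label{eq-main}
\frac{\dd}{\dd t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)
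=-\alpha\,\frac{x}{|x|^3}+\varepsilon\,\nabla_xU(t,x),
\qquad x\in\R^2\setminus\{0\},
\end{equation}
$c$ being the speed of light. We write $U\in\mathcal C^{0,1}_T$ if $U$ and
$\nabla_xU$ are continuous on $\R\times(\R^2\setminus\{0\})$ and $T$-periodic
in $t$. For $\varepsilon=0$, the non-circular periodic orbits are rosettes,
known since Sommerfeld \cite{So-16} (see also \cite{Bo-04}). The time
translations and rotations of such an orbit fill a two-dimensional torus.

Bifurcation from these tori was established by Boscaggin, Dambrosio and Feltrin
\cite{BDF-21}. Our purpose is to give a simpler proof of their main result,
which is Theorem~\ref{th-main} below. The following is its most easily stated
consequence.

\begin{theorem}[\cite{BDF-21}]\label{th-intro}
Assume $T>2\pi\alpha/(mc^3)$ and $U\in\mathcal C^{0,1}_T$. For each large
integer $k$ there is $\varepsilon^*>0$ such that, if
$0<\varepsilon<\varepsilon^*$, each of $k$ and $-k$ is the winding number of at
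least three $T$-periodic solutions of \eqref{eq-main}.
\end{theorem}

The proof in \cite{BDF-21} constructs action-angle coordinates, computes the
Hamiltonian and its Hessian in them, and invokes a perturbation theorem of
Fonda, Garrione and Gidoni \cite{FGG-16}. That theorem comes from the higher
dimensional Poincar\'e--Birkhoff theorem of Fonda and Ure\~na \cite{FU-17},
which in turn rests on Szulkin's relative category for strongly indefinite
functionals \cite{Sz-90}. In \cite{BDF-24} the Hessian condition was rewritten
in terms of the radial period and the apsidal angle, and the rest of the
argument was kept. Another route, taken in \cite{BFP-25} for circular orbits and
in \cite{BFP-pp} for the spatial problem, applies the reduction theorem of
\cite{ACE-87} to a truncated action functional on $H^{1/2}$. It requires $U$ to
be twice differentiable in $x$, so it does not recover Theorem~\ref{th-intro}.
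For non-perturbative results we refer to \cite{BDP-24}.

Our argument has two parts. We first write down a two-parameter family of
rosettes and differentiate its periodicity relation. This shows that the
linearized system has only the periodic solutions due to the symmetries. We then
look for critical points of the action near the torus. Since $\nabla_xU$ is
merely continuous, the implicit function theorem is not available to reduce the
action to a function on the torus. Instead, Schauder's theorem gives a descent
curve of the action, defined on $[0,3\ell]$, whose first angular coordinate is
prescribed at time $\ell$ and whose second is prescribed at time $2\ell$. For
large $\ell$ the curve almost stops in each third of the interval, while it
loses a definite amount of action at the two prescribed times. Three critical
points appear as $\ell\to+\infty$.

Several of these ideas are borrowed. The formulas for the rosettes are classical
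and can be found in \cite{BDF-21}. The link between non-degeneracy, radial
period and apsidal angle is in \cite{BDF-24}, and its expression through the
linearized system is in \cite{BFP-pp}. Our abstract result,
Theorem~\ref{th-abs}, is of the type introduced by Conley and Zehnder
\cite{CZ-83}. Counting critical points by means of long gradient lines goes back
to Hofer \cite{Ho-88} and Floer \cite{Fl-89}; the versions closest to ours are
those of Albers and Hein \cite{AH-16} and of Rot, Starostka and Waterstraat
\cite{RSW-pp}. In those works the lines are produced by cohomological arguments.
The observation made here, which to our knowledge is new, is that over a torus
the constraints on the line are just constants of integration in a system of
Lyapunov--Perron integral equations. One fixed point then suffices, and neither
uniqueness for the flow nor any truncation is needed.

Besides elementary calculus and the Arzel\`a--Ascoli theorem, we use three
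textbook facts (see \cite{DS-58,Ka-95}).
\begin{itemize}
\item A continuous map of a non-empty closed convex subset of a Banach space
into itself, with relatively compact image, has a fixed point (Schauder).
\item In a Banach space, the closed convex hull of a relatively compact set is
compact (Mazur).
\item A self-adjoint operator with compact resolvent on an infinite-dimensional
Hilbert space has an orthonormal basis of eigenvectors, with eigenvalues
satisfying $|\lambda_j|\to+\infty$.
\end{itemize}

\medskip

The paper is organized in two further sections. Section~\ref{sec-2} constructs
the unperturbed solutions and proves their non-degeneracy. Section~\ref{sec-3}
contains the abstract result, followed by the main theorem and its proof.

\section{The unperturbed problem}\label{sec-2}

After fixing units and notation (Section~\ref{sec-2.1}), we exhibit the periodic
solutions to be continued (Section~\ref{sec-2.2}) and study the linearization
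along them (Section~\ref{sec-2.3}).

\subsection{The Hamiltonian setting}\label{sec-2.1}

We measure lengths in units of $\alpha/(mc^2)$, times in units of
$\alpha/(mc^3)$, and energies, including $U$, in units of $mc^2$. This amounts
to taking $m=c=\alpha=1$. Equation \eqref{eq-main} is then equivalent to
\begin{equation}\label{eq-sys}
\dot x=\frac{p}{\sqrt{1+|p|^2}},\qquad
\dot p=-\frac{x}{|x|^3}+\varepsilon\,\nabla_xU(t,x),
\end{equation}
where the first equation determines $p$ from $\dot x$. We identify $\R^2$ with
$\mathbb C$, keeping the real scalar product, and set
\[
z=(x,p)\in\mathbb C^2,\qquad J(x,p)=(-p,x),\qquad
H(z)=\sqrt{1+|p|^2}-\frac1{|x|}.
\]
Viewing $U$ as a function of $(t,z)$ and writing $\nabla$ for the gradient in
$z$, system \eqref{eq-sys} becomes
\begin{equation}\label{eq-ham}
J\dot z-\nabla H(z)+\varepsilon\,\nabla U(t,z)=0.
\end{equation}

\subsection{Periodic solutions}\label{sec-2.2}

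For parameters $0<\nu<h<1$, let
\[
L=\frac1{\sqrt{1-\nu^2}},\qquad A=\frac{h}{L^2\nu^2},\qquad
B=\frac{\sqrt{h^2-\nu^2}}{L\nu^2},\qquad
u(\vartheta)=A+B\cos(\nu\vartheta).
\]
These constants satisfy
\begin{equation}\label{eq-const}
L^2\nu^2=L^2-1,\qquad L^2\nu^2A=h,\qquad L^2\nu^2(A^2-B^2)=1-h^2.
\end{equation}
In particular $A>B>0$, so $u>0$. Let $\vartheta(t)$ solve
\[
\dot\vartheta=\frac{L\,u(\vartheta)^2}{h+u(\vartheta)},\qquad\vartheta(0)=0,
\]
and define $z_{h,\nu}(t)=(x(t),p(t))$ by evaluating
\[
x=\frac{e^{i\vartheta}}{u(\vartheta)},\qquad
p=L\bigl(iu(\vartheta)-u'(\vartheta)\bigr)e^{i\vartheta}
\]
at $\vartheta=\vartheta(t)$. This is a smooth function of $(t,h,\nu)$.

\begin{proposition}\label{pr-family}
The function $z_{h,\nu}$ solves \eqref{eq-sys} with $\varepsilon=0$, and
\begin{equation}\label{eq-rel}
z_{h,\nu}(t+T_h)=e^{2\pi i/\nu}z_{h,\nu}(t),
\qquad\text{where } T_h=\frac{2\pi}{(1-h^2)^{3/2}}.
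\end{equation}
\end{proposition}

\begin{proof}
From $u''=-\nu^2(u-A)$, $(u')^2=\nu^2(B^2-(u-A)^2)$ and \eqref{eq-const} we get
\[
L^2(u''+u)=h+u,\qquad 1+|p|^2=1+L^2\bigl((u')^2+u^2\bigr)=(h+u)^2.
\]
Hence
\[
\dot x=\frac{p}{Lu^2}\,\dot\vartheta=\frac{p}{\sqrt{1+|p|^2}},\qquad
\dot p=-L(u''+u)e^{i\vartheta}\,\dot\vartheta=-u^2e^{i\vartheta}
=-\frac{x}{|x|^3}.
\]
The function $u$ has period $2\pi/\nu$, and $\vartheta$ increases by this amount
in the time
\[
\int_0^{2\pi/\nu}\frac{h+u}{Lu^2}\,\dd\vartheta
=\frac{2\pi}{L\nu}\,\frac{hA+A^2-B^2}{(A^2-B^2)^{3/2}}=T_h.
\]
Here we used $\int_0^{2\pi}(A+B\cos\phi)^{-1}\dd\phi=2\pi(A^2-B^2)^{-1/2}$, the
derivative of this formula with respect to $A$, and \eqref{eq-const}.
\end{proof}

Now fix an integer $n\ge1$ and $T>2\pi n$. Let $h_0\in(0,1)$ be defined by
$nT_{h_0}=T$, fix an integer $k>n/h_0$, and put
\begin{equation}\label{eq-z0}
\nu_0=\frac nk,\qquad z_0=(x_0,p_0)=z_{h_0,\nu_0},\qquad
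r^*=\frac1A=\frac{n^2}{h_0(k^2-n^2)}.
\end{equation}
By \eqref{eq-rel}, $z_0$ is $T$-periodic. As $t$ runs over $[0,T)$, the angle
$\vartheta$ runs over $[0,2\pi k)$ with positive speed, and $|x_0|=r^*$ exactly
when $\cos(n\vartheta/k)=0$. Therefore:
\begin{equation}\label{eq-shape}
\text{on $[0,T)$, $x_0$ has winding number $k$ and $|x_0|-r^*$ has exactly
$2n$ zeros, all simple.}
\end{equation}

\subsection{The linearized system}\label{sec-2.3}

In \eqref{eq-rel} the time shift depends only on $h$, and the rotation only on
$\nu$. Non-degeneracy follows from this.

\begin{proposition}\label{pr-kernel}
The functions $\dot z_0$ and $iz_0$ form a basis of the real vector space of
$T$-periodic solutions of
\begin{equation}\label{eq-lin}
J\dot\zeta=\nabla^2H(z_0(t))\,\zeta.
\end{equation}
\end{proposition}

\begin{proof}
The map $\Delta\zeta=\zeta(\cdot+T)-\zeta$ is an endomorphism of the
four-dimensional space of all solutions of \eqref{eq-lin}. This space contains
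the derivatives $\zeta_1=\partial_hz_{h,\nu}$ and
$\zeta_2=\partial_\nu z_{h,\nu}$ at $(h_0,\nu_0)$. Differentiating
$z_{h,\nu}(t+nT_h)=e^{2\pi in/\nu}z_{h,\nu}(t)$ at that point gives
\[
\Delta\zeta_1=-\frac{6\pi nh_0}{(1-h_0^2)^{5/2}}\,\dot z_0,\qquad
\Delta\zeta_2=-\frac{2\pi n}{\nu_0^2}\,iz_0.
\]
So $\dot z_0$ and $iz_0$ lie in the range of $\Delta$ and, being $T$-periodic,
also in its kernel. They are linearly independent because $|x_0|$ is not
constant. As the dimensions of range and kernel add up to four, both equal two.
\end{proof}

\section{The perturbed problem}\label{sec-3}

We prove a multiplicity result for functionals on the product of a torus and a
ball (Section~\ref{sec-3.1}), and then apply it to the action functional of
\eqref{eq-ham} (Section~\ref{sec-3.2}).

\subsection{Critical points via Schauder's theorem}\label{sec-3.1}

Let $\T^2=(\R/T\mathbb Z)\times(\R/2\pi\mathbb Z)$. Functions on $\T^2$ are also
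regarded as periodic functions on $\R^2$. Let $E=E^+\oplus E^-$ be the direct
sum of two Banach spaces, with elements $v=v^++v^-$ and norm
$\|v\|=\max\{\|v^+\|,\|v^-\|\}$. Let $\mathcal B\subset E$ be a closed ball
centered at the origin.

\begin{theorem}\label{th-abs}
Let $f=f(a,v)$ be a real function of class $\mathcal C^1$ on a neighborhood of
$\T^2\times\mathcal B$, and let $R\colon\T^2\times\mathcal B\to\mathcal B$ be
continuous, with relatively compact image. Assume that, on
$\T^2\times\mathcal B$,
\begin{equation}\label{eq-sign}
\partial_vf(a,v)[w^+-w^-]>0\qquad\text{whenever } w:=v-R(a,v)\ne0.
\end{equation}
Then the set
\[
S=\bigl\{(a,v)\in\T^2\times\mathcal B\colon
\partial_af(a,v)=0,\ v=R(a,v)\bigr\}
\]
is compact, and either it is infinite or $f$ takes at least three values on it.
\end{theorem}

\begin{proof}
Let $Q^\pm\subset E^\pm$ be the closed convex hull of the origin and the image
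of $R^\pm$. The set $Q=Q^++Q^-\subset\mathcal B$ is convex and compact. On the
compact set $X=\T^2\times Q$, the function
\[
q(a,v)=|\partial_af(a,v)|^2+\partial_vf(a,v)[w^+-w^-]
\]
is continuous and non-negative, and its zero set is $S$. Thus $S$ is compact.
Suppose that it is finite (possibly empty). We can then choose $b_1,b_2\in\R$
such that
\begin{equation}\label{eq-b}
q(a,v)>0\qquad\text{for all $(a,v)\in X$ with $a_1=b_1$ or $a_2=b_2$.}
\end{equation}

\smallskip
\noindent\textit{Step 1: a long descent curve.}
Fix $\ell>2$. To a continuous curve
$\gamma=(a,v)\colon[0,3\ell]\to\R^2\times Q$ we associate the curve
$\hat\gamma=(\hat a,\hat v)$ given by
\begin{align*}
\hat a_j(s)&=b_j-\int_{j\ell}^s\partial_{a_j}f(\gamma(\sigma))\,\dd\sigma,
\qquad j=1,2,\\
\hat v(s)&=\int_0^se^{\sigma-s}R^+(\gamma(\sigma))\,\dd\sigma
+\int_s^{3\ell}e^{s-\sigma}R^-(\gamma(\sigma))\,\dd\sigma.
\end{align*}
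Both exponential weights have integral at most $1$, and $Q^\pm$ are closed
convex sets containing $0$, so $\hat v(s)\in Q$. Hence
$\gamma\mapsto\hat\gamma$ maps the closed convex set
$\mathcal C([0,3\ell],\R^2\times Q)$ into itself. It is continuous in the
uniform norm, since $\partial_af$ and $R$ are uniformly continuous on $X$.
Moreover, $\hat a_j(j\ell)=b_j$, and the derivatives
\[
\hat a'=-\partial_af(\gamma),\qquad
(\hat v^+)'=R^+(\gamma)-\hat v^+,\qquad
(\hat v^-)'=\hat v^--R^-(\gamma)
\]
are bounded independently of $\gamma$. As $Q$ is compact, the image of the map
is relatively compact by the Arzel\`a--Ascoli theorem. Schauder's theorem gives
a fixed point $\gamma_\ell=(a,v)$. It is of class $\mathcal C^1$ and solves
$a'=-\partial_af$, $v'=-(w^+-w^-)$. Therefore
\begin{equation}\label{eq-descent}
\frac{\dd}{\dd s}f(\gamma_\ell(s))=-q(\gamma_\ell(s)),\qquad
a_1(\ell)=b_1,\qquad a_2(2\ell)=b_2.
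\end{equation}

\smallskip
\noindent\textit{Step 2: the limit $\ell\to+\infty$.}
We now view $\gamma_\ell$ as a curve in $X$. By \eqref{eq-b}, the compactness of
$X$ and the bound $|a'|\le\max_X|\partial_af|$, there is $\delta\in(0,1)$,
independent of $\ell$, such that
\begin{equation}\label{eq-delta}
q(\gamma_\ell(s))\ge\delta\qquad
\text{if $|s-\ell|\le\delta$ or $|s-2\ell|\le\delta$.}
\end{equation}
On the other hand, \eqref{eq-descent} gives
$\int_0^{3\ell}q(\gamma_\ell(s))\,\dd s\le2\max_X|f|$. So, for $j=0,1,2$, there
is $s_j\in[j\ell+1,(j+1)\ell-1]$ such that the point $y_j^\ell=\gamma_\ell(s_j)$
satisfies
\[
q(y_j^\ell)\le\frac{2\max_X|f|}{\ell-2}.
\]
By \eqref{eq-descent} and \eqref{eq-delta},
$f(y_{j-1}^\ell)-f(y_j^\ell)\ge2\delta^2$ for $j=1,2$. Along a sequence
$\ell\to+\infty$, each $y_j^\ell$ converges to some $y_j\in X$. Then $q(y_j)=0$,
that is, $y_j\in S$, and $f(y_0)>f(y_1)>f(y_2)$.
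\end{proof}

\subsection{Statement and proof of the main result}\label{sec-3.2}

We state the theorem in the original units. For integers $k>n\ge1$, set
$T_n^*=2\pi n\alpha/(mc^3)$ and, if $T>T_n^*$,
\[
h_{T,n}=mc^2\sqrt{1-\Bigl(\frac{T_n^*}{T}\Bigr)^{2/3}},\qquad
r^*_{T,n,k}=\frac{\alpha n^2}{h_{T,n}(k^2-n^2)}.
\]
These are the constants of \cite{BDF-21}, where the condition on $k$ below is
written as $k\ge k^*_{T,n}$.

\begin{theorem}\label{th-main}
Let $n\ge1$ and $k$ be integers with $T>T_n^*$ and $k>mc^2n/h_{T,n}$, and let
$U\in\mathcal C^{0,1}_T$. There is $\varepsilon^*>0$ such that, for
$0<\varepsilon<\varepsilon^*$, equation \eqref{eq-main} has six distinct
$T$-periodic solutions $x_\pm^{(j)}$, $j=1,2,3$, with the following properties
on $[0,T)$:
\begin{itemize}
\item[$(i)$] $|x_\pm^{(j)}|$ equals $r^*_{T,n,k}$ at exactly $2n$ instants;
\item[$(ii)$] the winding number of $x_\pm^{(j)}$ is $\pm k$.
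\end{itemize}
\end{theorem}

The case $n=1$ gives Theorem~\ref{th-intro}.

\begin{proof}
It is enough to find the solutions $x_+^{(j)}$. The other three are obtained by
applying the result to the potential $U(t,\bar x)$ and taking complex
conjugates. We use the units of Section~\ref{sec-2.1}, in which $h_{T,n}=h_0$
and $r^*_{T,n,k}=r^*$, and we take $z_0$ as in \eqref{eq-z0}. Below, $L^2$ and
$H^1$ are spaces of $T$-periodic functions with values in $\mathbb C^2=\R^4$,
and $(\cdot,\cdot)$ is the real scalar product of $L^2$. The letter $C$ denotes
constants independent of $\varepsilon$, $a$ and $v$.

\smallskip
\noindent\textit{Step 1: the space $E$.}
By Fourier series, $J\frac{\dd}{\dd t}$ is self-adjoint in $L^2$ with domain
$H^1$. So is its bounded symmetric perturbation
\[
\mathcal L=J\frac{\dd}{\dd t}-\nabla^2H(z_0(t)).
\]
The graph norm of $\mathcal L$ is equivalent to the $H^1$-norm, so its resolvent
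is compact. Let $(e_j)$ be an orthonormal basis of eigenfunctions, with
eigenvalues $\lambda_j$. Sorting these by sign gives a topological direct sum
\[
H^1=K\oplus E^+\oplus E^-,\qquad
K=\ker\mathcal L=\operatorname{span}\{\dot z_0,iz_0\},
\]
where the last equality is Proposition~\ref{pr-kernel}. We norm
$E=E^+\oplus E^-$ by $\|v\|=\max\{\|v^+\|_{H^1},\|v^-\|_{H^1}\}$, and we let
$\Pi$ be the orthogonal projection of $L^2$ onto $K$. Since
$|\lambda_j|\to+\infty$, the operator $\mathcal L\colon E\to K^\perp\subset L^2$
has a bounded inverse $\mathcal L^{-1}$.

Let $\mathcal B=\{v\in E\colon\|v\|\le\sqrt\varepsilon\}$, and write $z=z_0+v$
from now on. For small $\varepsilon$, every $v\in\mathcal B$ satisfies
$\|v\|_\infty<\frac12\min|x_0|$, and
\begin{equation}\label{eq-basis}
\Pi\dot z\text{ and }\Pi(iz)\text{ form a basis of }K.
\end{equation}
Indeed, both conditions hold at $v=0$ and are open in $H^1$.

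\smallskip
\noindent\textit{Step 2: the function $f$.}
Consider the action functional
\[
\Phi_\varepsilon(z)=\int_0^T\Bigl(\frac12\,J\dot z\cdot z-H(z)
+\varepsilon\,U(t,z)\Bigr)\dd t.
\]
The isometries $(g_az)(t)=e^{ia_2}z(t+a_1)$, $a\in\T^2$, leave $\Phi_0$
invariant. We define
\[
f(a,v)=\Phi_\varepsilon(g_az)
=\Phi_0(z)+\varepsilon\int_0^TU(t,(g_az)(t))\,\dd t
\]
and
\[
F(a,v)=J\dot z-\nabla H(z)+\varepsilon\,W(a,v),\qquad
W(a,v)(t)=e^{-ia_2}\nabla U\bigl(t-a_1,e^{ia_2}z(t)\bigr).
\]
Thus $F(a,v)=0$ if and only if $g_az$ solves \eqref{eq-ham}, in which case $z$
is of class $\mathcal C^1$. We claim that
\begin{equation}\label{eq-df}
\partial_vf[\eta]=(F,\eta)\quad(\eta\in E),\qquad
\partial_{a_1}f=(F,\dot z),\qquad\partial_{a_2}f=(F,iz).
\end{equation}
The first formula is the usual first variation. For the others, note that, as
$d\to0$ in $\R^2$, we have $g_dz\to z$ uniformly and, because $z\in H^1$,
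\begin{equation}\label{eq-orbit}
g_dz-z=d_1\dot z+d_2\,iz+o(|d|)\qquad\text{in }L^2.
\end{equation}
The mean value formula for $U(t,\cdot)$ then gives
\[
f(a+d,v)-f(a,v)=\varepsilon\,(W,d_1\dot z+d_2\,iz)+o(|d|).
\]
We may replace $\varepsilon W$ by $F$ here. In fact, $J\dot z-\nabla H(z)$ is
orthogonal to $\dot z$, since $J\dot z\cdot\dot z=0$ and $H(z(t))$ is periodic.
It is orthogonal to $iz$, since $\Phi_0(e^{i\phi}z)$ does not depend on $\phi$.
This proves \eqref{eq-df}. The partial derivatives in \eqref{eq-df} are
continuous, so $f$ is of class $\mathcal C^1$ on the open set where
$\|v\|_\infty<\frac12\min|x_0|$.

\smallskip
\noindent\textit{Step 3: the map $R$.}
As $J\dot z_0=\nabla H(z_0)$, we have $F=\mathcal Lv+G$, where
\[
G(a,v)=\varepsilon\,W(a,v)
-\bigl(\nabla H(z_0+v)-\nabla H(z_0)-\nabla^2H(z_0)v\bigr).
\]
Set $R=-\mathcal L^{-1}(I-\Pi)G$. On $\T^2\times\mathcal B$ the function $W$ is
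uniformly bounded, and Taylor's formula yields
\begin{equation}\label{eq-size}
\|R(a,v)\|\le C\|G(a,v)\|_\infty\le C\bigl(\varepsilon+\|v\|_\infty^2\bigr)
\le C\varepsilon.
\end{equation}
So $R$ takes values in $\mathcal B$ for small $\varepsilon$. No derivative of
$v$ occurs in $G$, which is therefore continuous with respect to $a$ and to
uniform convergence of $v$. Since $\mathcal B$ is relatively compact in the
uniform norm, $R\colon\T^2\times\mathcal B\to E$ is continuous and has
relatively compact image. Finally, $w=v-R(a,v)$ satisfies
$\mathcal Lw=(I-\Pi)F$, whence
\[
\partial_vf[w^+-w^-]=(\mathcal Lw,w^+-w^-)=\sum_j|\lambda_j|\,(w,e_j)^2>0
\qquad\text{if }w\ne0.
\]
All the assumptions of Theorem~\ref{th-abs} are thus satisfied.

\smallskip
\noindent\textit{Step 4: three solutions.}
Let $(a,v)\in S$. Since $w=0$, we have $F\in K$. Since $\partial_af=0$,
\eqref{eq-df} shows that $F$ is orthogonal to $\Pi\dot z$ and $\Pi(iz)$. By
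\eqref{eq-basis}, $F=0$. Hence $\Gamma(a,v)=g_a(z_0+v)$ maps $S$ into the set of
$T$-periodic solutions of \eqref{eq-ham}.

If $f=\Phi_\varepsilon\circ\Gamma$ takes three values on $S$, then $\Gamma(S)$
has at least three elements. Otherwise $S$ is infinite, and it suffices to check
that $\Gamma|_S$ has finite fibers. If $\Gamma(a,v)=\Gamma(a-d,\tilde v)$, then
$g_dz-z=\tilde v-v$, so $\Pi(g_dz-z)=0$. For small $d$, \eqref{eq-orbit} and
\eqref{eq-basis} force $d=0$, and then $\tilde v=v$. The fibers are thus
discrete. Being closed in the compact set $S$, they are finite. In both cases we
have three solutions of \eqref{eq-sys}, and their $x$-components are distinct
because $x$ determines $p$.

\smallskip
\noindent\textit{Step 5: properties $(i)$ and $(ii)$.}
Both properties are invariant under $g_a$, so we may check them for
$(x,p)=z_0+v$, where $(a,v)\in S$. As $v=R(a,v)$, \eqref{eq-size} gives
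$\|v\|_\infty\le C\varepsilon$. Both $(x,p)$ and $(x_0,p_0)$ satisfy the first
equation in \eqref{eq-sys}, so $\|x-x_0\|_{\mathcal C^1}\le C\varepsilon$. The
winding number of a loop, and the number of zeros of a periodic function whose
zeros are all simple, do not change under $\mathcal C^1$-small perturbations.
For small $\varepsilon$, properties $(i)$ and $(ii)$ therefore follow from
\eqref{eq-shape}.
\end{proof}

\begin{remark}[Non-coprime pairs]
The statement in \cite{BDF-21} assumes that $n$ and $k$ are relatively prime,
and a remark there indicates that tori of smaller minimal period could be
treated as well. The proof above covers all pairs $(n,k)$ at once.
\end{remark}

\begin{remark}[Distance from the torus]
By Step~5, each solution found lies within $C\varepsilon$, in the
$\mathcal C^1$-norm, of a translated and rotated copy of $x_0$ or $\bar x_0$.
The constants $C$ and $\varepsilon^*$ depend on $U$ only through a bound for
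$|\nabla_xU|$ on a fixed compact annulus.
\end{remark}

\end{document}
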